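\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Heis}{Heis}

\title{Hyperelliptic Groups in Dimension $4$:\\ A Short Proof of the Classification}
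\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A finite non-trivial group is \emph{hyperelliptic in dimension $n$} if it acts holomorphically and freely on a complex torus $T$ of dimension $n$, with no element other than $1$ acting as a translation. The quotient is called a \emph{hyperelliptic manifold}. For $n=2$ these groups are $C_2$, $C_3$, $C_4$ and $C_6$, by Bagnera--de Franchis \cite{BdF} and Enriques--Severi \cite{ES}. For $n=3$ there are $17$ groups, by Uchida--Yoshihara \cite{UY}, Lange \cite{La} and Catanese--Demleitner \cite{CD}. The case $n=4$ was settled by Demleitner \cite{De}.

\begin{mainthm}[Demleitner]\label{main}
A group is hyperelliptic in dimension $4$ if and only if it is isomorphic to one of the $79$ groups in Table~\ref{tab:main}.
\end{mainthm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
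\begin{tabular}{l|l}
\multicolumn{2}{l}{\emph{The $44$ Abelian groups, given by their invariant factors}}\\ \hline\hline
cyclic & $2,\,3,\,4,\,5,\,6,\,7,\,8,\,9,\,10,\,12,\,14,\,15,\,18,\,20,\,24,\,30$\\ \hline
rank $2$ & $(2,2),\,(2,4),\,(2,6),\,(2,8),\,(2,10),\,(2,12),\,(2,20),\,(2,24),\,(2,30),$\\
 & $(3,3),\,(3,6),\,(3,12),\,(4,4),\,(4,8),\,(4,12),\,(6,6),\,(6,12)$\\ \hline
rank $3$ & $(2,2,2),\,(2,2,4),\,(2,2,6),\,(2,2,12),\,(2,4,4),\,(2,4,12),$\\
 & $(2,6,6),\,(2,6,12),\,(3,3,3),\,(3,3,6),\,(3,6,6)$\\
\multicolumn{2}{l}{}\\
\multicolumn{2}{l}{\emph{The $35$ non-Abelian groups, sorted by order}}\\ \hline\hline
$6,\ 8$ & $S_3$;\quad $D_4$,\quad $Q_8$\\
$12$ & $G(3,4,2)$,\quad $A_4$,\quad $S_3\times C_2$\\
$16$ & $\Gamma_{16}$,\quad $G(4,4,3)$,\quad $G(8,2,5)$,\quad $G(8,2,3)$,\quad $D_4\times C_2$,\quad $D_4\curlyvee C_4$\\
$18,\ 27$ & $S_3\times C_3$;\quad $\Heis(3)$\\
$24$ & $G(3,8,2)$,\quad $S_3\times C_4$,\quad $\Gamma_{24}$,\quad $D_4\times C_3$,\quad $Q_8\times C_3$,\quad $A_4\times C_2$\\
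$32$ & $G(8,4,5)$,\quad $C_4\wr C_2$,\quad $\Gamma_{32}$,\quad $G(8,2,5)\times C_2$\\
$36,\ 54$ & $G(3,4,2)\times C_3$,\quad $S_3\times C_6$;\quad $S_3\times C_3\times C_3$\\
$48$ & $\Gamma_{16}\times C_3$,\quad $G(4,4,3)\times C_3$,\quad $A_4\times C_4$\\
$72$ & $G(3,8,2)\times C_3$,\quad $S_3\times C_{12}$,\quad $\Gamma_{24}\times C_3$\\
$108$ & $G(3,4,2)\times C_3\times C_3$,\quad $S_3\times C_3\times C_6$
\end{tabular}
\caption{The hyperelliptic groups in dimension $4$.}\label{tab:main}
\end{table}

Here $D_n$ is dihedral of order $2n$, the symbol $\curlyvee$ denotes a central product, $\Heis(3)$ is the non-Abelian group of order $27$ and exponent $3$, and
\begin{align*}
G(m,n,r)&=\langle a,b \mid a^m=b^n=1,\ b^{-1}ab=a^r\rangle,\\
\Gamma_{16}&=\langle a,b,c\mid a^2=b^4=c^2=[a,b]=[a,c]=1,\ c^{-1}bc=ab\rangle,\\
\Gamma_{24}&=\langle a,b,c\mid a^6=b^2=c^2=[a,b]=1,\ c^{-1}ac=a^{-1},\ c^{-1}bc=a^3b\rangle,\\
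\Gamma_{32}&=\langle a,b,c\mid a^4=b^4=c^2=[a,b]=[a,c]=1,\ c^{-1}bc=a^2b\rangle.
\end{align*}
In \cite{De}, the groups $\Gamma_{16}$, $\Gamma_{24}$, $\Gamma_{32}$ and $C_4\wr C_2$ carry the labels $[16,3]$, $[24,8]$, $[32,24]$ and $[32,11]$. The summary table there misprints the group $[32,37]$ as $G(8,4,5)\times C_2$. It is $G(8,2,5)\times C_2$, as in \cite[\S10.1.8]{De}.

The proof in \cite{De} bounds the Sylow subgroups, searches the Database of Small Groups with GAP, and rules out several dozen groups by hand. I know of no other proof in the literature. The one given here needs no computer, no bound on the group order and no classification in lower dimension. Beyond elementary group and character theory, its only input is the list of finite subgroups of $\SO(3)$. It rests on three observations.
\begin{enumerate}
\item The representation of the group on the tangent space of $T$ always contains the trivial character or its own determinant. This reduces the problem to linear groups of degree at most $3$.
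\item Two lemmas on quotient tori replace the fixed point computations, except for the two groups $C_4^3$ and $D_4\times C_4$.
\item One construction, starting from a bielliptic surface, realizes $30$ of the $35$ non-Abelian groups.
\end{enumerate}
For completeness we also prove the second main result of \cite{De}, which is independent of the list.

\begin{mainthm}[Demleitner]\label{main2}
Let $\tau(n)$ be the least common multiple of the orders of the canonical bundles of all hyperelliptic $n$-folds. Then $\tau(2)=12$, $\tau(3)=60$ and $\tau(4)=1260$.
\end{mainthm}

Several ingredients come from earlier work. The fibration in Lemma~\ref{lem:fibre} underlies Calabi's construction \cite{Ca}, and is described for hyperelliptic varieties by Belmans--Demleitner--N\'u\~nez \cite{BDN}. Lemma~\ref{lem:average} is a geometric form of the transfer argument, close to the obstruction of Hiller--Sah \cite{HS} to flat manifolds with $b_1=0$. Producing a $1$-form or a $3$-form on a fourfold from $\chi(\mathcal O_X)=0$ is a standard device; compare \cite{HPR}. The groups of Proposition~\ref{prop:admissible} are among those classified by Fujiki \cite{Fu}, and we rederive them. The exclusions of $C_4^3$ and $D_4\times C_4$ and four of the examples are adapted from \cite{De}, as indicated where they occur.

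The text is arranged as follows. Section~\ref{sec:groups} contains the group theory and Section~\ref{sec:tori} the geometric tools. Section~\ref{sec:outline} splits the problem into cases. These are treated in Sections~\ref{sec:abelian}--\ref{sec:regular}, which show that every hyperelliptic group in dimension $4$ is in Table~\ref{tab:main}. The converse is proved in Section~\ref{sec:examples}, and Main Theorem~\ref{main2} in Section~\ref{sec:canonical}. Section~\ref{sec:final} records two by-products.

\section{Group-Theoretic Preliminaries}\label{sec:groups}

\begin{notation}
We put $\zeta_n=e^{2\pi i/n}$, $\om=\zeta_3$ and $\mu_n=\langle\zeta_n\rangle$, and write $\Phi_n$ for the $n$th cyclotomic polynomial. The commutator subgroup of $G$ is $G'$. Representations are complex, a linear character is identified with its representation, and scalar matrices are identified with numbers.
\end{notation}

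\subsection{Representations of degree at most $3$}

Let $W$ be a representation of degree $3$ of a finite group, with $\det W=1$. Expanding the characteristic polynomial of an element $y$ on $W$ gives
\begin{equation}\label{eq:det}
\det\nolimits_W(1-y)=\ol{\tr_W(y)}-\tr_W(y).
\end{equation}

\begin{lemma}\label{lem:so3}
Suppose in addition that $W\cong\ol W$ and that $W$ has no non-zero invariant vector. Then all constituents of $W$ are defined over $\RR$, and the image of the group is conjugate to a subgroup $D_n$ $(n\ge2)$, $A_4$, $S_4$ or $A_5$ of $\SO(3)$.
\end{lemma}

\begin{proof}
A non-real linear constituent would occur together with its conjugate, and the third constituent would then be trivial. So every irreducible constituent is self-conjugate, hence real or symplectic. A symplectic one would have degree $2$ and determinant $1$, which again leaves a trivial constituent. Thus the image is conjugate to a finite subgroup of $\SO(3)$. It is not cyclic, because it fixes no axis.
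\end{proof}

\begin{lemma}\label{lem:twist}
Let $U$ be a representation of prime degree $p$, and let $\delta\ne1$ be a linear character with $U\otimes\delta\cong U$. Then $\delta$ has order $p$, and $U$ is a direct sum of $p$ lines that are preserved by $\ker\delta$ and permuted cyclically by all other elements.
\end{lemma}

\begin{proof}
Taking determinants gives $\delta^p=1$. There is $J\in\GL(U)$ with $yJy^{-1}=\delta(y)J$ for all $y$. So $y$ maps the $a$-eigenspace of $J$ to the $\delta(y)^{-1}a$-eigenspace. Hence $J$ has $p$ distinct eigenvalues, and its eigenlines are as required.
\end{proof}

\subsection{Monomial groups of degree $2$}

\begin{defin}
A finite non-Abelian group $H\subset\GL(2,\CC)$ of monomial matrices is \emph{admissible} if the traces of its elements lie in one imaginary quadratic field. We write $\Delta$ for its diagonal subgroup, $Z$ for its scalar subgroup, $\ep\colon H\to\mu_2$ for the character with kernel $\Delta$, and $m=|H'|$. If $m\in\{2,3\}$, we put
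\[
\wt H=\{(y,\zeta)\in H\times\mu_{2m}\mid \zeta^m=\ep(y)\}.
\]
\end{defin}

The projection $\wt H\to H$ is onto, with kernel of prime order $m$. For $m=3$ we have $\wt H\cong H\times C_3$.

\begin{prop}\label{prop:admissible}
After rescaling a basis vector, every admissible group is
\[
H=\langle Z,g,h\rangle,\qquad h=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix},\qquad \Delta=\langle Z,g\rangle,
\]
with $Z$, $g$, $\lambda$ as in a row of Table~\ref{tab:adm}. In the starred rows, $Z$ may also be replaced by $Z\times\mu_3$, which multiplies $H$ and $\wt H$ by a direct factor $C_3$. The group $H'$ is cyclic and is inverted by $h$.
\end{prop}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|l|c||l|l}
Row & $m$ & $|Z|$ & $g$ & $\lambda$ & $H$ & $\wt H$\\ \hline\hline
$1^*$ & 2 & 2 & $\diag(1,-1)$ & $1$ & $D_4$ & $\Gamma_{16}$\\
$2^*$ & 2 & 2 & $\diag(i,-i)$ & $1$ & $D_4$ & $G(4,4,3)$\\
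$3^*$ & 2 & 2 & $\diag(i,-i)$ & $-1$ & $Q_8$ & $G(4,4,3)$\\
$4$ & 2 & 4 & $\diag(1,-1)$ & $1$ & $D_4\curlyvee C_4$ & $\Gamma_{32}$\\
$5$ & 2 & 4 & $\diag(1,-1)$ & $i$ & $G(8,2,5)$ & $G(8,2,5)\times C_2$\\
$6$ & 2 & 4 & $\diag(\zeta_8,-\zeta_8)$ & $1$ & $G(8,2,5)$ & $G(8,4,5)$\\ \hline
$7^*$ & 3 & 1 & $\diag(\om,\om^2)$ & $1$ & $S_3$ & $S_3\times C_3$\\
$8^*$ & 3 & 2 & $\diag(\om,\om^2)$ & $1$ & $S_3\times C_2$ & $S_3\times C_6$\\
$9^*$ & 3 & 2 & $\diag(\om,\om^2)$ & $-1$ & $G(3,4,2)$ & $G(3,4,2)\times C_3$\\
$10$ & 3 & 4 & $\diag(\om,\om^2)$ & $1$ & $S_3\times C_4$ & $S_3\times C_{12}$\\
$11$ & 3 & 4 & $\diag(\om,\om^2)$ & $i$ & $G(3,8,2)$ & $G(3,8,2)\times C_3$\\ \hline
$12$ & 4 & 2 & $\diag(\zeta_8,\zeta_8^3)$ & $1$ & $G(8,2,3)$ & \\
$13$ & 4 & 4 & $\diag(1,i)$ & $1$ & $C_4\wr C_2$ & \\ \hline
$14^*$ & 6 & 2 & $\diag(\zeta_6,\om)$ & $1$ & $\Gamma_{24}$ &
\end{tabular}
\caption{The admissible groups.}\label{tab:adm}
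\end{table}

\begin{proof}
Choose $h\in H\setminus\Delta$ and rescale so that it has the stated form. Then $\lambda=h^2\in Z$. Taking the commutator with $h$ sends $\diag(a,b)$ to $\diag(a/b,b/a)$, and induces an isomorphism $\Delta/Z\cong H'$. So $H'$ is generated by $\diag(\zeta_m,\zeta_m^{-1})$ and is inverted by $h$. The trace of this generator is real, hence rational, so $m\in\{2,3,4,6\}$. Likewise $Z\subset\mu_4$ or $Z\subset\mu_6$. If $m$ is even, then $-1\in Z$.

We have $\Delta=\langle Z,g\rangle$ for some $g=\diag(a,\zeta_ma)$, and $\det g=g\cdot hgh^{-1}\in Z$. If $m=3$, we may take $g=\diag(\om,\om^2)\in H'$. Let $m$ be even. Then $\det g$ determines $g$ up to sign, and $g$ may be multiplied by any element of $Z$. So $\Delta$ is determined by $m$, $Z$ and the class of $\det g$ in $Z/Z^2\cong C_2$. Thus we may assume $\det g=\pm1$ if $|Z|\in\{2,6\}$, and $\det g\in\{1,i\}$ if $|Z|=4$. Now
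\[
(\tr g)^2=2\det g\quad\text{if } m=4,\qquad (\tr g)^2=3\det g\quad\text{if } m=6.
\]
Since $Z$ and $\tr g$ lie in one imaginary quadratic field, the pair $(|Z|,\det g)$ is $(2,-1)$ or $(4,i)$ for $m=4$, and $(2,-1)$ or $(6,-1)$ for $m=6$. For $m=2$ we keep all six pairs.

Finally, replacing $h$ by $yh$ with $y\in\Delta$ multiplies $\lambda$ by $\det y$. So only the class of $\lambda$ in $Z/\langle Z^2,\det g\rangle$ matters. Table~\ref{tab:adm} lists representatives for all these choices.

It remains to identify the groups. Their orders are $|H|=2m|Z|$ and $|\wt H|=m|H|$. For $m=2$, put $\wt h=(h,i)$. The generators $(a,b,c)$ of $\Gamma_{16}$, $\Gamma_{32}$, $\Gamma_{24}$ are $(-1,\wt h,g)$, $(i,\wt h,g)$, $(-g^2,g^3,h)$, respectively. In row $5$, the pairs $(h,g)$ and $(\wt h,g)$ satisfy the relations of $G(8,2,5)$, and $\wt H=\langle\wt h,g\rangle\times\langle(1,-1)\rangle$. Each other group $G(\cdot,\cdot,\cdot)$ has generators $(g,h)$ or $(g,\wt h)$, and the remaining entries are immediate.
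\end{proof}

\begin{rem}\label{rem:count}
Comparing the two tables shows that the groups $H$ and $\wt H$ are exactly the non-Abelian groups of Table~\ref{tab:main} other than
\[
A_4,\qquad A_4\times C_2,\qquad A_4\times C_4,\qquad \Heis(3),\qquad D_4\times C_2.
\]
No group occurs twice in Table~\ref{tab:main}. The non-Abelian $2$-groups differ in order, Abelianization, exponent or number of involutions. The other non-Abelian groups differ in order, commutator subgroup or Sylow $2$-subgroup.
\end{rem}

\begin{lemma}\label{lem:lattice}
Each group $H$ of Proposition~\ref{prop:admissible} preserves a lattice in $\CC^2$.
\end{lemma}

\begin{proof}
Let $k=\QQ(\om)$ in the starred rows, $k=\QQ(\sqrt{-2})$ in row $12$, and $k=\QQ(i)$ otherwise. Then $Z$, $\tr g$ and $\det g$ lie in $k$. So $R=k+kg$ is a $k$-algebra containing $\Delta$, and it is normalized by $h$ because $hgh^{-1}=\tr g-g$.

There is $u\in R$ with $\det u=\lambda$. Take $u=1$ if $\lambda=1$, take $u=\om+\om^2g$ in row $3$, take $u=\diag(1,\lambda)$ in rows $5$ and $9$, and take $u=1-ig$ in row $11$. The matrix $u^{-1}h$ is an antidiagonal involution, so it fixes a vector $v$ with both coordinates non-zero. Then $v,gv$ is a basis of $\CC^2$, and $Rv=kv+kgv$ is $H$-stable since $hv=uv$. In this basis $H\subset\GL(2,k)$. The sum of the $H$-translates of $\mathcal O_k^2$ is an invariant lattice.
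\end{proof}

\section{Prerequisites on Free Actions on Complex Tori}\label{sec:tori}

In this section, $T=V/\Lambda$ is a complex torus of any dimension, and $G$ is a finite group acting on it holomorphically, freely and without translations. Holomorphic maps of tori are affine. We write $\rho(y)$ for the linear part of $y\in G$. The \emph{complex representation} $\rho\colon G\to\GL(V)$ is faithful and has the following two properties.
\begin{itemize}
\item[(E)] Every $\rho(y)$ has the eigenvalue $1$. Otherwise $\rho(y)-1$ is surjective on $T$, and $y$ has a fixed point.
\item[(R)] The character of $V\oplus\ol V=\Lambda\otimes\CC$ is rational. So the multiset of its constituents is stable under Galois conjugation.
\end{itemize}
Property (R) holds equally for the tangent space of any $\rho(G)$-stable subtorus or quotient torus.

For a subgroup $K\subset G$, let $[V,K]=\sum_{x\in K}(\rho(x)-1)V$, so that $V=V^K\oplus[V,K]$. Define the tori
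\[
T_K=\sum_{x\in K}(\rho(x)-1)T,\qquad B_K=T/T_K.
\]
Their tangent spaces are $[V,K]$ and $V^K$. The normalizer of $K$ acts on $B_K$, and $K$ itself acts on $B_K$ by translations. Let $K^\circ$ be the kernel of the action of $K$ on $B_K$.

\begin{lemma}[Fibre Lemma]\label{lem:fibre}\
\begin{enumerate}
\item The group $K/K^\circ$ is Abelian and is generated by $2\dim V^K$ elements.
\item The group $K^\circ$ acts freely and without translations on $T_K$, with complex representation $[V,K]$.
\item If $\dim[V,K]\le2$, then $K$ is Abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $K/K^\circ$ is a finite subgroup of the torus $B_K$.

(2) The group $K^\circ$ preserves the fibre $T_K$ of $T\to B_K$, and $K$ acts faithfully on $[V,K]$.

(3) By (1), an element of $K'$ lies in $K^\circ$. On $[V,K]$ it has determinant $1$, and it has the eigenvalue $1$ by (2) and (E). So it is trivial.
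\end{proof}

\begin{lemma}[Averaging Lemma]\label{lem:average}
Let $y\ne1$ normalize a subgroup $Q\subset G$, and suppose that the order of $y$ is prime to $|Q|$. Then $y$ has no fixed point on $B_Q$. In particular, $\langle Q,y\rangle$ fixes a non-zero vector of $V$.
\end{lemma}

\begin{proof}
Let $e$ be the order of $y$, and choose integers with $a|Q|+be=1$. Suppose that $y(z)-z\in T_Q$ for some $z\in T$, and put
\[
w=a\sum_{x\in Q}x(z)+b\sum_{j=0}^{e-1}y^j(z).
\]
The coefficients add up to $1$, so the affine map $y$ can be applied to $w$ term by term. It permutes the terms of the second sum. The first sum becomes
\[
\sum_{x\in Q}yx(z)=\sum_{x\in Q}x(y(z))=\sum_{x\in Q}x(z)+\sum_{x\in Q}\rho(x)\bigl(y(z)-z\bigr).
\]
The last term vanishes, since $\sum_x\rho(x)$ kills $T_Q$. So $y(w)=w$, contradicting freeness. The argument for (E) now shows that $y$ has the eigenvalue $1$ on $V^Q$.
\end{proof}

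\begin{lemma}\label{lem:euler}
We have $\sum_j(-1)^j\dim(\bigwedge^jV)^G=0$.
\end{lemma}

\begin{proof}
The sum is the average over $G$ of $\det(1-\rho(y))$, and each term vanishes by (E).
\end{proof}

\section{Outline of the Classification}\label{sec:outline}

In Sections~\ref{sec:outline}--\ref{sec:regular} we keep the notation of Section~\ref{sec:tori} and assume $\dim T=4$.

\begin{prop}\label{prop:split}
Suppose that $V^G=0$. Then $V=W\oplus\delta$, where $\delta\ne1$ is a linear character and $\det W=1$. Moreover, one of the following holds:
\begin{itemize}
\item[\textup{(I)}] $W\cong\ol W$;
\item[\textup{(II)}] $W=U\oplus\chi$, where $\chi$ is a linear character, $\chi^2=1$ and $U\otimes\delta\cong U$;
\item[\textup{(III)}] $W\otimes\delta\cong W$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\delta=\det V$. Since $V^G=0$, Lemma~\ref{lem:euler} shows that $\bigwedge^3V\cong V^*\otimes\delta$ has a non-zero invariant vector. So $\delta$ is a constituent of $V$, and its complement $W$ has determinant $1$. By (E) and \eqref{eq:det},
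\[
(\tr_W-\ol{\tr_W})(1-\delta)=0\quad\text{on } G.
\]
Write $W=W_0\oplus U$, where $W_0$ is a self-conjugate summand of maximal degree. Then $U$ and $\ol U$ have no common constituent, and the identity above says that
\[
U\oplus(\ol U\otimes\delta)\cong\ol U\oplus(U\otimes\delta).
\]
Hence $U\cong U\otimes\delta$. As $\delta\neq1$, the degree of $U$ is $0$, $2$ or $3$. These are the three cases.
\end{proof}

If instead $V^G\ne0$, then $V=W\oplus1$ with $W$ faithful of degree $3$. The cases and their outcomes are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Case & Possible groups & Proposition\\ \hline\hline
$V^G\ne0$, $G$ Abelian & the $44$ Abelian groups & \ref{prop:abelian}\\
$V^G\ne0$, $W$ of type $2+1$ & $H$ or $\wt H$ with $H$ admissible & \ref{prop:21}\\
$V^G\ne0$, $W$ irreducible & $A_4$, $A_4\times C_2$, $A_4\times C_4$ & \ref{prop:3}\\ \hline
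$V^G=0$, (I) & proper subgroups of $D_4\times C_4$ & \ref{prop:I}\\
$V^G=0$, (II) & admissible groups, subgroups of $C_2\times C_4$ & \ref{prop:II}\\
$V^G=0$, (III) & subgroups of $\Heis(3)$ & \ref{prop:III}
\end{tabular}
\end{center}

\section{Abelian Groups with an Invariant Vector}\label{sec:abelian}

\begin{lemma}\label{lem:cubes}
For $e\in\{4,6\}$, the group $\rho(G)$ is not the group of all matrices $\diag(a_1,a_2,a_3,1)$ with $a_j\in\mu_e$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $B_G$ is an elliptic curve, on which $G$ acts by translations.

Let $e=6$, and let $Q$ be the Sylow $3$-subgroup. Then $B_Q=B_G$. By the Averaging Lemma, the Sylow $2$-subgroup $C_2^3$ embeds into this curve, which is impossible.

Let $e=4$. Since $G/G^\circ$ is generated by two elements, $G^\circ$ contains an element $y$ of order $4$ (this choice follows \cite[\S6.1]{De}). Write $y(z)=\rho(y)z+t$ with $\rho(y)=\diag(a_1,a_2,a_3,1)$. As $y\in G^\circ$, we can choose $t\in V$ with $t_4=0$.

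Let $j\le3$ be an index with $a_j=1$. Let $x(z)=\rho(x)z+t'$ be the element of $G$ whose linear part multiplies the $j$th basis vector $e_j$ by $i$ and fixes the others. Since $xy=yx$, the vector $v=(\rho(x)-1)t-(\rho(y)-1)t'$ lies in $\Lambda$. Its $j$th coordinate is $(i-1)t_j$, so
\[
2t_je_j=(\rho(x)^{-1}-1)v\in\Lambda.
\]
The translation part of $y^2$ is $\sum_{j\le3}(1+a_j)t_je_j$. The terms with $a_j=1$ lie in $\Lambda$, those with $a_j=-1$ vanish, and the others lie in the image of $\rho(y)^2-1$. So $y^2\neq1$ has a fixed point, a contradiction.
\end{proof}

\begin{prop}\label{prop:abelian}
If $G$ is Abelian and $V^G\ne0$, then $G$ embeds into one of
\begin{equation}\label{eq:maxab}
\begin{gathered}
C_{14},\qquad C_{18},\qquad C_a\times C_b\quad(a\in\{8,10,12\},\ b\in\{4,6\}),\\
C_4\times C_6\times C_4,\qquad C_6\times C_6\times C_4,\qquad C_6\times C_6\times C_3.
\end{gathered}
\end{equation}
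The non-trivial subgroups of these groups are the $44$ Abelian groups of Table~\ref{tab:main}.
\end{prop}

\begin{proof}
Write $V=\chi_1\oplus\chi_2\oplus\chi_3\oplus1$. By (R), the multiset of the six characters $\chi_j^{\pm1}$ is Galois stable. A character of order $e$ has $\varphi(e)$ conjugates, all with the same kernel. This leaves three possibilities.
\begin{itemize}
\item The $\chi_j$ are all conjugate, of order $7$, $9$, $14$ or $18$.
\item Two of them are conjugate, of order $5$, $8$, $10$ or $12$, and the third has order dividing $4$ or $6$.
\item Each of them has order dividing $4$ or $6$.
\end{itemize}
The first two give the first line of \eqref{eq:maxab}. In the third, $G$ embeds into a product of three factors $C_4$ or $C_6$. If the three factors are equal, then $G$ is a proper subgroup by Lemma~\ref{lem:cubes}. It then embeds into $C_4^2\times C_2$, $C_6^2\times C_2$ or $C_6^2\times C_3$. So in all cases $G$ embeds into a group in the second line of \eqref{eq:maxab}.

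The invariant factors of the groups \eqref{eq:maxab} are $(14)$, $(18)$, $(4,8)$, $(2,24)$, $(2,20)$, $(2,30)$, $(4,12)$, $(6,12)$, $(2,4,12)$, $(2,6,12)$ and $(3,6,6)$. Their subgroups are obtained by dividing these termwise, and this gives the table.
\end{proof}

\section{Non-Abelian Groups with an Invariant Vector}\label{sec:nonabelian}

\subsection{A constituent of degree $2$}

\begin{lemma}\label{lem:field}
Suppose that $V$ is the sum of an irreducible representation $U$ of degree $2$ and two linear characters. If the image of $G$ in $\GL(U)$ is monomial, then it is admissible.
\end{lemma}

\begin{proof}
By (R), every Galois conjugate of $U$ is isomorphic to $U$ or $\ol U$. So the character field of $U$ is $\QQ$ or an imaginary quadratic field.
\end{proof}

\begin{prop}\label{prop:21}
Let $V=U\oplus\chi\oplus1$ with $U$ irreducible of degree $2$. Then the image $H$ of $G$ in $\GL(U)$ is admissible, and $G\cong H$ or $G\cong\wt H$.
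\end{prop}

\begin{proof}
We have $[V,G']=U$. The Fibre Lemma~(3) shows that $\chi\ne1$ and that $\ker\chi$ is Abelian. So $[V,G]=U\oplus\chi$, and
\[
E=T_G/T_{G'}=\ker(B_{G'}\to B_G)
\]
is an elliptic curve on which the linear parts act through $\chi$. Hence the order $d$ of $\chi$ is $2$, $3$, $4$ or $6$.

The group $\ker\chi$ is not central, because $G/\ker\chi$ is cyclic and $G$ is not Abelian. So it does not act on $U$ by scalars. Its two eigenlines are permuted transitively by $G$. Thus $H$ is monomial, hence admissible, $d$ is even, and $\ep=\chi^{d/2}$ on $G$. If $d=2$, then $U$ is faithful and $G\cong H$.

Let $d\in\{4,6\}$. A non-trivial element of $G'\cong H'$ has determinant $1$ on $U$, so it does not have the eigenvalue $1$ on $U$. By the Fibre Lemma~(2) and (E), the group $(G')^\circ$ is trivial. So $G'$ acts faithfully on $B_{G'}$, an element $c$ acting as the translation by some $t(c)$. Since $G'$ acts trivially on $B_G$, we have $t(c)\in E$.

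Choose $y\in G$ with $\chi(y)=\zeta_d$. Then $\ep(y)=-1$, so $y$ inverts $G'$, and
\[
-t(c)=t(ycy^{-1})=\zeta_d\,t(c).
\]
Hence $G'$ embeds into the kernel of $1+\zeta_d$ on $E$. This kernel has order $|1+\zeta_d|^2$, which is $2$ for $d=4$ and $3$ for $d=6$. So $d=2m$, and $U\oplus\chi$ embeds $G$ into $\wt H$. The image surjects onto $H$, and the kernel of $\wt H\to H$ has prime order. Therefore $G\cong H$ or $G\cong\wt H$.
\end{proof}

\subsection{A constituent of degree $3$}

\begin{prop}\label{prop:3}
Let $V=W\oplus1$ with $W$ irreducible. Then $G$ is isomorphic to $A_4$, $A_4\times C_2$ or $A_4\times C_4$.
\end{prop}

\begin{proof}
\underline{Step 1:} \emph{The group $N=G^\circ$ is a Klein four-group.} It is normal and contains $G'\ne1$, so $W^N=0$. It acts freely on the $3$-dimensional torus $T_G$, with complex representation $W$. For this action, Lemma~\ref{lem:euler} reads
\[
1+\dim\bigl(\textstyle\bigwedge^2W\bigr)^N=\dim\bigl(\textstyle\bigwedge^3W\bigr)^N.
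\]
So $\det W=1$ on $N$, and $W\cong\ol W$ on $N$ by (E) and \eqref{eq:det}. By Lemma~\ref{lem:so3}, $N$ is a non-cyclic rotation group. It does not contain $A_4=C_2^2\rtimes C_3$, since this group would fix a non-zero vector of $W$ by the Averaging Lemma for $T_G$. So $N$ is dihedral. It is Abelian, for otherwise $W^{N'}$ would be a $G$-stable line.

\underline{Step 2:} \emph{The structure of $G$.} The group $G$ permutes the three eigenlines of $N$ transitively. Since $G/N$ is Abelian, the induced permutation group is $C_3$. Let $K\subset G$ be the subgroup that is diagonal on $W$, let $Z\subset K$ be the subgroup that is scalar on $W$, and let $\sigma\notin K$ have order a power of $3$. The homomorphism $K\to N$, $y\mapsto[y,\sigma]$, has kernel $Z$ and is bijective on $N$. So $K=N\times Z$.

Suppose that $Q\subset Z$ is a non-trivial subgroup of odd order. Then $B_Q=B_G$, and $N$ acts trivially on this curve, contradicting the Averaging Lemma. So $Z$ is a $2$-group, and $Z\subset\mu_4$ by (R). Since $\sigma^3$ lies in $Z$, it is trivial. Thus $G=(N\rtimes\langle\sigma\rangle)\times Z\cong A_4\times Z$.
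\end{proof}

\section{Groups without an Invariant Vector}\label{sec:regular}

We now treat the three cases of Proposition~\ref{prop:split}.

\subsection{Case (I)}

The following lemma is a condensed form of the argument in \cite[\S10.2.2]{De}.

\begin{lemma}\label{lem:d4c4}
The group $G$ does not contain elements $r,s,\ell$ with
\[
\rho(r)z=(-z_2,z_1,z_3,z_4),\qquad\rho(s)=\diag(1,-1,-1,-1),\qquad\rho(\ell)=\diag(1,1,1,i).
\]
\end{lemma}

\begin{proof}
Suppose that it does. Let $P\subset\CC$ be the projection of $\Lambda$ to the first coordinate. Put $L=\{a\in\CC\mid ae_1\in\Lambda\}$. Applying $\rho(r)$ shows that also $L=\{a\in\CC\mid ae_2\in\Lambda\}$, and applying $1+\rho(s)$ shows that $2P\subset L$. So $L$ is a lattice and $L\subset P\subset\frac12L$.

Write $s(z)=\rho(s)z+c$. From $s^2=1$ we get $2c_1\in L$. Since $s$ has no fixed point, $c_1\notin P$. So $P\ne\frac12L$, and therefore $|P/L|\le2$.

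Write $\ell(z)=\rho(\ell)z+t$, and put $a=t_1+t_2$ and $b=t_1-t_2$. Let $\Lambda'\subset\CC^3$ be the projection of $\Lambda$ to the first three coordinates. If $y$ commutes with $\ell$, then $(1-\rho(y))t\in\Lambda+\CC e_4$. Taking $y=r,\ r^{-1},\ s$ gives
\[
(a,-b,0),\quad(b,a,0),\quad(0,2t_2,2t_3)\ \in\Lambda'.
\]
In particular $a,b\in P$, so one of $a$, $b$, $a+b$ lies in $L$. In each case $(a+b,0,0)\in\Lambda'$, because
\[
(a+b,0,0)=(b,a,0)+(a,-a,0)=(a,-b,0)+(b,b,0).
\]
As $a+b=2t_1$, we obtain $(2t_1,2t_2,2t_3)\in\Lambda'$. Hence $\ell^2$ has the form $z\mapsto(z_1,z_2,z_3,-z_4+c')$ on $T$, and it has a fixed point.
\end{proof}

\begin{prop}\label{prop:I}
In Case \textup{(I)}, $G$ embeds into $C_2^2\times C_4$ or is isomorphic to $D_4$, $D_4\times C_2$, $\Gamma_{16}$ or $G(4,4,3)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:so3}, the image $R$ of $G$ in $\GL(W)$ is a non-cyclic rotation group, and all linear constituents of $W$ are real. By (R), the order $d$ of $\delta$ is therefore $2$, $3$, $4$ or $6$, and the character of $W$ is rational. So $R$ is one of $D_2$, $D_3$, $D_4$, $D_6$, $A_4$, $S_4$. We regard $G$ as a subgroup of $R\times\mu_d$.

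Let $R_0\subset R$ be isomorphic to $S_3$ or $A_4$, and let $G_0\subset G$ be its preimage. We claim that $\delta$ is trivial on $G_0$. The group $G_0\subset R_0\times\mu_d$ has a normal Sylow $p$-subgroup $Q$, with $p=3$ for $S_3$ and $p=2$ for $A_4$. Let $S$ be a Sylow subgroup of $G_0$ for the other prime. Then $G_0=QS$, and $S$ is generated by its elements $y$ with non-trivial image in $R_0$. For such $y$, the group $\langle Q,y\rangle$ maps onto $R_0$, so it fixes no non-zero vector of $W$. By the Averaging Lemma it lies in $\ker\delta$. This proves the claim.

Each of $D_3$, $D_6$, $A_4$, $S_4$ is generated by such subgroups $R_0$. Since $\delta\ne1$, it follows that $R$ is $D_2$ or $D_4$. If $3\mid d$, then $G$ is the direct product of a $2$-group and $C_3$, and the Averaging Lemma gives $V^G\ne0$. So $G\subset R\times\mu_4$, which settles the case $R=D_2$.

Let $R=D_4$. By Lemma~\ref{lem:d4c4}, the group $G\cap\mu_4$ has order $1$ or $2$. In the first case $G\cong D_4$. In the second, $G=\{(y,\zeta)\in D_4\times\mu_4\mid\zeta^2=\eta(y)\}$ for a linear character $\eta$ of $D_4$. This is $D_4\times C_2$ if $\eta=1$. Otherwise it is the group $\wt H$ in row $1$ or row $2$ of Table~\ref{tab:adm}, according as $\ker\eta$ is $C_2^2$ or $C_4$.
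\end{proof}

\subsection{Cases (II) and (III)}

\begin{prop}\label{prop:II}
In Case \textup{(II)}, $G$ is isomorphic to an admissible group or embeds into $C_2\times C_4$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:twist}, $U$ is monomial, $\delta^2=1$, and the kernel of $U$ lies in $\ker\delta$. It also lies in $\ker\chi$, because $\chi=\det U$. So $U$ is faithful. If $U$ is irreducible, we apply Lemma~\ref{lem:field}. Otherwise $U=\alpha\oplus\alpha\delta$ with $\alpha^2=\chi\delta$. Then $\alpha^4=1$, and $(\delta,\alpha)$ embeds $G$ into $C_2\times C_4$.
\end{proof}

\begin{prop}\label{prop:III}
In Case \textup{(III)}, $G$ embeds into $\Heis(3)$. So it is one of $C_3$, $C_3^2$ and $\Heis(3)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:twist}, $K=\ker\delta$ has index $3$ and is diagonal on $W$, and an element $\sigma\notin K$ permutes the three coordinate lines cyclically. Since $\det W=1$, we have $\sigma^3=1$, and we may rescale the basis so that $\sigma$ acts on $W$ by a permutation matrix.

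Let $Q\subset K$ consist of the elements of order prime to $3$. By the Averaging Lemma, $\langle Q,\sigma\rangle$ fixes a non-zero vector of $V$. This vector lies in $W$, as $\delta(\sigma)\neq1$. But $W^Q$ is a $\sigma$-stable sum of coordinate lines. So $W^Q=W$ and $Q=1$.

By (R), an element of order $9$ of $K$ would have the eigenvalues $\zeta_9^{\pm1},\zeta_9^{\pm2},\zeta_9^{\pm4}$ on $W$, for some choice of signs. Their product is not $1$. So $K$ consists of diagonal matrices of determinant $1$ with entries in $\mu_3$. The group of all such matrices, together with $\sigma$, generates $\Heis(3)$.
\end{proof}

Propositions~\ref{prop:abelian}, \ref{prop:21}, \ref{prop:3} and \ref{prop:I}--\ref{prop:III} cover all cases. Together with Remark~\ref{rem:count}, they show that every hyperelliptic group in dimension $4$ appears in Table~\ref{tab:main}.

\section{Examples}\label{sec:examples}

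Non-trivial subgroups of hyperelliptic groups are hyperelliptic in the same dimension. It therefore suffices to realize the groups \eqref{eq:maxab}, the groups $H$ and $\wt H$, and the three groups $A_4\times C_4$, $\Heis(3)$ and $D_4\times C_2$.

For $e\ge3$, choose one embedding from each complex conjugate pair of embeddings of $\QQ(\zeta_e)$ into $\CC$. This gives a torus $E_e=\CC^{\varphi(e)/2}/\ZZ[\zeta_e]$ with a faithful linear action of $\mu_e$. We also fix an elliptic curve $E=\CC/(\ZZ+\tau\ZZ)$.

\begin{example}[{cf.\ \cite[\S6.2]{De}}]\label{ex:translation}
Each group in the first line of \eqref{eq:maxab} acts faithfully and linearly on a $3$-dimensional torus, namely $E_{14}$, $E_{18}$ or $E_a\times E_b$. Being generated by two elements, it also acts freely on $E$ by translations. The product action is free and contains no translations.
\end{example}

\subsection{A construction from bielliptic surfaces}

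\begin{lemma}\label{lem:construction}
Let $d\in\{2,3,4,6\}$. Let $x$ be an automorphism of order $d$ of $M\cong\ZZ^3$ with eigenvalues $1,\zeta_d,\ol{\zeta_d}$, and put $\pi=M\rtimes_x\ZZ$. Let $S$ be a $2$-dimensional complex torus with group of linear automorphisms $\Aut(S)$, and let $G\subset\Aut(S)\times\mu_d$ be a finite group. Suppose that there is a surjective homomorphism $f\colon\pi\to G$ whose second component is $(v,n)\mapsto\zeta_d^n$. Then $G$ is hyperelliptic in dimension $4$.
\end{lemma}

\begin{proof}
The group $\pi$ acts freely on $(M\otimes\RR)\oplus\RR$ by
\[
(v,n)\cdot(w,t)=(x^nw+v,\ t+n).
\]
We identify this space with $\CC^2$ so that the linear part of $(v,n)$ is $\diag(\zeta_d^n,1)$. The kernel of $f$ has finite index in the lattice of translations $M\oplus d\ZZ$. So $B=\CC^2/\ker f$ is a complex torus, and $G=\pi/\ker f$ acts freely on $B$. The product action on $S\times B$ is free. Its linear parts recover both components of an element of $G$, so it contains no translations.
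\end{proof}

\begin{example}\label{ex:rank3}
The groups in the second line of \eqref{eq:maxab} are $G=\mu_a\times\mu_6\times\mu_d$ with $(a,d)=(4,4),(6,4),(6,3)$. Take $S=E_a\times E_6$ and $M=\ZZ\oplus\ZZ[\zeta_d]$, with $x=(1,\zeta_d)$. Let $p$ be the prime dividing $d$. Then $\ZZ[\zeta_d]/(1-\zeta_d)\cong C_p$, so the Abelianization of $\pi$ is $\ZZ\times C_p\times\ZZ$. Send the generators of its three factors to
\[
(\zeta_a,1,1),\qquad(1,\zeta_p,1),\qquad(1,\zeta_{6/p},\zeta_d).
\]
These elements generate $G$, because $6/p$ is prime to $d$. So Lemma~\ref{lem:construction} applies.
\end{example}

\begin{prop}\label{prop:existence}
All groups $H$ and $\wt H$ of Proposition~\ref{prop:admissible} are hyperelliptic in dimension $4$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lattice}, we have $H\subset\Aut(S)$ for some $2$-dimensional torus $S$. Put
\[
G=\langle\Delta\times1,\ (h,\zeta_d)\rangle\subset\Aut(S)\times\mu_d.
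\]
This group is isomorphic to $H$ for $d=2$. It equals $\wt H$ for $d=2m$ with $m\in\{2,3\}$. Regard $\Delta$ as a $\ZZ[x]$-module, with $x$ acting as conjugation by $h$. It suffices to find $M$ as in Lemma~\ref{lem:construction} and a $\ZZ[x]$-linear surjection $M\to\Delta$. Indeed, such a map extends to the required $f$ by sending the generator of $\ZZ$ to $(h,\zeta_d)$.

We have $(x-1)\Delta=H'$, and $x$ acts on $H'$ as $-1$. The value $\Phi_d(-1)$ is $0$ for $d=2$ and $m$ for $d=2m$. Hence $(x-1)\Phi_d(x)$ annihilates $\Delta$.

Outside rows $4$ and $5$, the module $\Delta$ is generated by one element $g_0$. For $m=3$, take $g_0=zg$ with $z$ a generator of $Z$; then $(x-1)g_0$ generates $\langle g\rangle$. For even $m$, take $g_0=\om g$ if $\om\in Z$, and $g_0=g$ otherwise. Then $Z$ is generated by $g_0^2$ in rows $2$ and $3$, and by $g_0\cdot hg_0h^{-1}=\det g_0$ in the other rows. So $\Delta$ is a quotient of
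\[
M_d=\ZZ[x]/\bigl((x-1)\Phi_d(x)\bigr).
\]
We take $M=M_d$ for $d\in\{4,6\}$, and $M=M_2\oplus\ZZ[x]/(x+1)$ for $d=2$.

In rows $4$ and $5$, the group $H$ is a subgroup of the group in row $13$, so only $d=4$ is needed. Here $x^2+1$ annihilates $g$. We take $M=\ZZ[x]/(x-1)\oplus\ZZ[x]/(x^2+1)$ and send the two generators to the scalar $i$ and to $g$.
\end{proof}

\subsection{The three remaining groups}

The third example below is that of \cite[\S10.1.2]{De}, which builds on \cite{CD}. The first two are variants of those in \cite[\S10.1.11 and \S10.1.4]{De}.

\begin{example}[$A_4\times C_4$]
Let $t=(1+i)/2\in E_4$, so that $2t=0$ and $it=t$. On $E_4^3\times E$, define
\begin{align*}
\xi(z)&=(z_1+t,\ -z_2+t,\ -z_3,\ z_4),\\
\sigma(z)&=(z_3,\ z_1,\ z_2,\ z_4+\tfrac13),\\
\kappa(z)&=(iz_1,\ iz_2,\ iz_3,\ z_4+\tfrac14).
\end{align*}
The other two conjugates of $\xi$ under $\langle\sigma\rangle$ send $z$ to $(-z_1,z_2+t,-z_3+t,z_4)$ and $(-z_1+t,-z_2,z_3+t,z_4)$. The three conjugates are the involutions of a Klein four-group $N$. The element $\kappa$ commutes with $\xi$ and $\sigma$. So we obtain an action of $A_4\times C_4$ without translations. Each involution of $N$ translates one coordinate by $t$, and each element outside $N$ translates $z_4$ non-trivially. Hence the action is free.
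\end{example}

\begin{example}[$\Heis(3)$]
Let $t=(1-\om)/3\in E_3$, so that $3t=0$ and $\om t=t$. Put $B=E_3^3/\langle(t,t,t)\rangle$. The group $K\cong C_3^2$ of diagonal matrices of determinant $1$ with entries in $\mu_3$ acts linearly on $B$. The map
\[
\sigma(z)=(z_3+t,\ z_1,\ z_2)
\]
has order $3$ on $B$ and normalizes $K$. So $K\rtimes\langle\sigma\rangle\cong\Heis(3)$ acts on $B$ without translations.

For $y=\diag(y_1,y_2,y_3)\in K$, the homomorphism $\phi(z)=z_1+y_1^{-1}z_2+y_3z_3$ from $B$ to $E_3$ is well defined and satisfies $\phi(\sigma y(z))=\phi(z)+t$. So the elements $\sigma y$ and their inverses have no fixed points. These are all the elements outside $K$.

Conjugation by $\sigma$ on $K$ and multiplication by $\om$ on the $3$-torsion group $E_3[3]$ are both non-trivial unipotent automorphisms of $\mathbb F_3^2$. So there is an isomorphism $u\colon K\to E_3[3]$ with $u(\sigma y\sigma^{-1})=\om\,u(y)$. Let $y\in K$ act on $E_3$ as the translation by $u(y)$, and let $\sigma$ act as multiplication by $\om$. Then $\Heis(3)$ acts freely on $B\times E_3$.
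\end{example}

\begin{example}[$D_4\times C_2$]
Let $a=1/2$ and $b=\tau/2$ in $E$. On $E^4/\langle(a+b,a+b,0,0)\rangle$, define
\begin{align*}
r(z)&=(-z_2,\ z_1,\ z_3+\tfrac14,\ z_4),\\
s(z)&=(z_1+a,\ -z_2+b,\ -z_3,\ z_4),\\
k(z)&=(z_1,\ z_2,\ z_3+b,\ -z_4).
\end{align*}
Then $rs(z)=(z_2+b,\ z_1+a,\ -z_3+\frac14,\ z_4)$. Hence $r^4=s^2=(rs)^2=k^2=1$, and $k$ commutes with $r$ and $s$. This is an action of $D_4\times C_2$ without translations.

The non-trivial elements of $\langle r,k\rangle$ translate $z_3$ non-trivially. Every other element is conjugate to one of $s$, $sk$, $rs$, $rsk$. The first two translate $z_1\in E/\langle a+b\rangle$ by $a\ne0$. The last two translate $z_1+z_2\in E$ by $a+b\ne0$. Hence the action is free.
\end{example}

This completes the proof of Main Theorem~\ref{main}.

\section{The Order of the Canonical Bundle}\label{sec:canonical}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
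Let $X=T/G$ have dimension $n\in\{2,3,4\}$. The bundle $K_X^{\otimes j}$ is trivial if and only if $(dz_1\wedge\dots\wedge dz_n)^{\otimes j}$ is $G$-invariant. So the order of $K_X$ is the order of the character $\det\rho$, and it suffices to consider $\det\rho(y)$ for $y$ of prime power order.

By (E) and (R), the order $e$ of an eigenvalue of $\rho(y)$ satisfies $\varphi(e)\le2n-2$. This allows the prime powers $2,3,4$ for $n=2$, in addition $5,8$ for $n=3$, and in addition $7,9$ for $n=4$. By (R), the number of eigenvalues of order $8$ is even, so their product lies in $\mu_4$. Hence $\tau(n)$ divides $12$, $60$ and $1260$, respectively.

Conversely, for $e=3,4,5,7,9$, let a generator of $C_e$ act on $E_e$ with the eigenvalues
\[
(\om),\qquad(i),\qquad(\zeta_5,\zeta_5^2),\qquad(\zeta_7,\zeta_7^2,\zeta_7^3),\qquad(\zeta_9,\zeta_9^2,\zeta_9^4),
\]
and on a second torus by a translation of order $e$. The determinant has order $e$, and this construction is available in every dimension $n>\varphi(e)/2$. So $\tau(n)$ is divisible by $12$, $60$ and $1260$, respectively.
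\end{proof}

\section{Final Remarks}\label{sec:final}

Two results that have been deduced from the list of $79$ groups by computer can be read off directly from the arguments above.
\begin{enumerate}
\item By Proposition~\ref{prop:split}, the complex representation of a hyperelliptic fourfold always has a constituent of degree $1$. In particular it is reducible. Lutowski \cite{Lu} proved reducibility in all dimensions, using the classification of finite simple groups.
\item Demleitner and Glei\ss ner \cite{DG} show that $T/G$ is rigid if and only if $V$ and $\ol V$ have no common constituent. They use the list to prove that a rigid hyperelliptic fourfold has group $C_3^2$ or $\Heis(3)$, and they ask for a proof independent of the classification. For fourfolds, their criterion forces $V^G=0$ and Case (III). The group is then not cyclic by (E), so their result follows from Propositions~\ref{prop:split} and~\ref{prop:III}.
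\end{enumerate}

\end{document}
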